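\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{remark*}{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Sph{\mathbb S}
\def\eps{\varepsilon}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ker}{Ker}

\title{A sharp sphere theorem for non-reversible Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed Finsler manifold with flag curvature at least $1$ and injectivity radius larger than $\pi/2$ is homeomorphic to a sphere. The constant is optimal, and nothing is assumed about the reversibility or about any other non-Riemannian quantity. In place of Morse theory on the loop space, the proof studies the complement of the union of a forward and a backward ball. It also gives a sharp sphere theorem for the light rays of a spatially closed spacetime.
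\end{abstract}

\maketitle

\section{Introduction}

The sphere theorem of Berger and Klingenberg \cite{Ber,Kli} is the model for results that recover the topology of a manifold from its curvature. Its classical proof has two halves. The first bounds the injectivity radius from below. The second shows that a large injectivity radius, together with a lower bound on the curvature, forces the manifold to be a sphere.

Geodesics, conjugate points and flag curvature make sense for every Finsler metric. In Foulon's dynamical approach \cite{Fou}, which also underlies Barthelm\'e's Finsler--Laplace operator \cite{Bar}, they come from the geodesic flow and the fibers of the unit tangent bundle, with no connection and no need for reversibility. One would like to know which Riemannian theorems depend on these objects only. In positive curvature the question is mostly about non-reversible metrics, since the basic examples, due to Katok and Ziller \cite{Kat,Zil}, are of that kind. Their \emph{reversibility}
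\[
\lambda=\max\{F(-v)\mid F(v)=1\}
\]
can be arbitrarily large.

The quarter-pinched sphere theorem holds for reversible Finsler metrics \cite{Daz}. Rademacher \cite{Rad} extended it to the non-reversible case under the pinching condition
\[
\Big(\frac{\lambda}{1+\lambda}\Big)^2<K\le 1,
\]
which leaves less and less room as $\lambda$ grows. The purpose of this article is to remove the reversibility from the second half of the sphere theorem, with no loss in the constant.

\subsection{The sphere theorem}

The injectivity radius $\inj(F)$ is the supremum of the numbers $r$ such that every geodesic of length $r$ is minimizing. We prove:

\begin{thmintro}\label{thmA}
Let $(M,F)$ be a closed connected Finsler manifold of dimension $n\ge2$, not necessarily reversible. If the flag curvature satisfies $K\ge1$ and if $\inj(F)>\pi/2$, then $M$ is homeomorphic to $\Sph^n$.
\end{thmintro}

The constant $\pi/2$ is optimal for every value of the reversibility (Section \ref{sec:KZ}). The curvature is only used to produce conjugate points:

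\begin{thmintro}\label{thmB}
Let $(M,F)$ be a closed connected Finsler manifold of dimension $n\ge2$, let $p\in M$ and let $0<r<\inj(F)$. Suppose that every unit speed geodesic issuing from $p$ has at least $n-1$ conjugate points in $(0,2r)$, counted with multiplicity. Then $M$ is homeomorphic to $\Sph^n$.
\end{thmintro}

For reversible metrics both statements are classical. A geodesic loop then has length at least $2\inj(F)$, hence index at least $n-1$, and Morse theory shows that the loop space is $(n-2)$-connected. In general a geodesic loop only has length at least $(1+1/\lambda)\inj(F)$, and the Katok--Ziller metrics attain this bound. So the classical argument requires
\[
\inj(F)>\frac{\lambda}{1+\lambda}\,\pi .
\]
As $\lambda\to\infty$, the right-hand side tends to $\pi$, the largest injectivity radius that $K\ge1$ allows. The other Riemannian route goes through Toponogov's theorem \cite{GS}. The Finsler versions of that route, due to Kondo, Ohta and Tanaka \cite{Kon,KOT}, need extra hypotheses, in particular on the tangent curvature.

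For quarter-pinched metrics we obtain:

\begin{cor}\label{cor:pinched}
Let $(M,F)$ be a closed connected Finsler manifold of dimension $n\ge2$ with $1/4<K\le1$. Then either $M$ is homeomorphic to $\Sph^n$, or two distinct minimizing geodesics of length less than $\pi$ have the same origin and the same end.
\end{cor}

\begin{remark*}
We do not prove a non-reversible version of the first half of the sphere theorem, namely Klingenberg's estimate of the injectivity radius (see \cite{Rad,ZS} for estimates that involve $\lambda$). In particular, this article does not decide whether every closed simply connected Finsler manifold with $1/4<K\le1$ is a sphere. It shows that a counterexample would have to contain a pair of short geodesics as in Corollary \ref{cor:pinched}.
\end{remark*}

\subsection{Light rays}

Our argument never reverses a curve, and it does not need the metric to be independent of time. It therefore applies to light rays. Consider a spacetime
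\begin{equation}\label{eq:spacetime}
(\R\times M,\ -N^2dt^2+g_t),
\end{equation}
where $M$ is closed and connected, $N$ is a smooth positive function and $g_t$ is a smooth family of Riemannian metrics on $M$. Every connected globally hyperbolic spacetime with compact Cauchy hypersurfaces has this form \cite{BS}. A \emph{ray} is a future-directed null geodesic, parametrized by $t$. We say that an interval $[a,b]$ is \emph{free of cut points} if, for some $\eps>0$, the restriction of every ray to $[a-\eps,b+\eps]$ is achronal.

\begin{thmintro}\label{thmC}
Let $n=\dim M\ge2$, and let $t_0<t_1<t_2$ be such that $[t_0,t_1]$ and $[t_1,t_2]$ are free of cut points. Suppose that, for some $p\in M$, every ray issuing from $(t_0,p)$ has at least $n-1$ conjugate points in $(t_0,t_2)$, counted with multiplicity. Then $M$ is homeomorphic to $\Sph^n$.
\end{thmintro}

In contrast with theorems of Bott--Samelson type \cite{FLS}, the rays are not required to meet again at a single point.

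\subsection{Lenses}

Fix $p$ and, for each $q\in M$, consider the set
\[
Z_q=\{x\in M\mid d(p,x)\ge r \text{ and } d(x,q)\ge r\}.
\]
On the round sphere, with $r>\pi/2$, it is the intersection of two convex caps, so we call its connected components \emph{lenses}. When $q$ moves, the topology of $Z_q$ changes only if there is a geodesic of length $2r$ from $p$ to $q$. Under our hypotheses, the change is always the birth or the death of a lens, and two lenses never merge. Hence the lenses form an $n$-dimensional manifold with boundary. On the other hand, the total space of the family $(Z_q)$ has the cohomology of the square of $M\smallsetminus\{p\}$. By Poincar\'e duality, such a square fits in dimension less than $n$ only if $M$ is a homology sphere.

Two ingredients come from elsewhere. The convexity of the complement of a large ball is the starting point of Gromov's proof of the Riemannian sphere theorem \cite{Esc}. For a non-reversible metric, the second fundamental form of a hypersurface depends nonlinearly on the normal, and we only keep the \emph{relative} convexity of two tangent spheres. The space of lenses is the Stein factorization used by Burlet and de Rham \cite{BdR} and by Saeki \cite{Sae} for maps with only definite folds. We prove what we need about it.

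\subsection{Structure of this paper}

Section \ref{sec:balls} contains a purely topological sphere theorem for families of balls. We apply it to Finsler metrics in Section \ref{sec:finsler}, which proves Theorems \ref{thmA} and \ref{thmB}, and to spacetimes in Section \ref{sec:light}, which proves Theorem \ref{thmC}. In the last section, the Katok--Ziller metrics show that the results are sharp.

\subsection{Notations}

From now on, $M$ is a closed connected smooth manifold of dimension $n\ge2$. Finsler metrics are smooth off the zero section and strongly convex. We write $d(x,y)$ for the distance from $x$ to $y$, which need not be symmetric, and $g_v$ for the fundamental tensor in the direction $v$. Geodesics have unit speed. For a unit vector $v$ we set
\[
A_v=g_v(v,\cdot).
\]
This is the value of the Hilbert form at $v$. The map $v\mapsto A_v$ is a bijection from the unit vectors onto the covectors of dual norm one.

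For a function on $M\times M$, the variables are called $(x,q)$, the partial differentials are $d_x$ and $d_q$, and a subscript $q$ denotes the restriction to $M\times\{q\}$. For a subset of $M\times M$, the subscript $q$ denotes its slice at $q$.

\section{Systems of balls}\label{sec:balls}

No metric appears in this section. We isolate the properties of forward and backward balls that the proof uses.

\subsection{Definition and statement}

\begin{defin}\label{def:system}
A \emph{system of balls} on $M$ is a pair of smooth functions $u\colon M\to\R$ and $v\colon M\times M\to\R$ such that:
\begin{enumerate}
\item $du\neq0$ on $\{u=0\}$, and both $d_xv$ and $d_qv$ are non-zero on $\{v=0\}$;
\item the set $\{u\le0\}$ and, for all $x,q\in M$, the sets $\{v(x,\cdot)\le0\}$ and $\{v(\cdot,q)\le0\}$ are homeomorphic to the closed $n$-disc.
\end{enumerate}
A \emph{contact} is a pair $(x,q)$ such that $u(x)=v(x,q)=0$ and $du+c\,d_xv=0$ at $(x,q)$ for some $c>0$. The contact is \emph{convex} if the Hessian of $u+c\,v_q$ at its critical point $x$ is negative definite on $\Ker du$.
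\end{defin}

\begin{thm}\label{thm:top}
Suppose that $M$ carries a system of balls which has at least one contact, and all of whose contacts are convex. Then $M$ is homeomorphic to $\Sph^n$.
\end{thm}

\begin{rem}
Nothing is assumed about the tangencies with $c<0$. For balls of equal radii in a reversible metric, these occur only when the two centers coincide. For a non-reversible metric they can occur elsewhere, and our hypotheses give no control over them. It is essential that they play no role below.
\end{rem}

We fix such a system until the end of the section, and set
\[
Z=\{(x,q)\in M\times M\mid u(x)\ge0,\ v(x,q)\ge0\}.
\]
We will compute the cohomology of $Z$ by projecting to each of the two factors.

\subsection{The first projection}

For a field $k$, write $H^{<n}(M;k)=\bigoplus_{j<n}H^j(M;k)$.

\begin{lem}\label{lem:LH}
If $M$ is orientable over $k$, then $H^*(Z;k)\cong H^{<n}(M;k)\otimes H^{<n}(M;k)$ as graded vector spaces. In particular, $Z$ is connected.
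\end{lem}

\begin{proof}
Let $B\subset M$ be a smooth domain homeomorphic to a closed disc, and let $D$ be the closure of its complement. By excision, $H^*(M,D;k)$ is one-dimensional and concentrated in degree $n$. Every component of $D$ has non-empty boundary, so $H^n(D;k)=0$. The map $H^n(M,D;k)\to H^n(M;k)=k$ is therefore onto, hence bijective. It follows that restriction is an isomorphism
\[
H^{<n}(M;k)\longrightarrow H^*(D;k).
\]

Since $d_qv\ne0$ on $\{v=0\}$, Ehresmann's theorem shows that $(x,q)\mapsto x$ makes $Z$ a fiber bundle over $\{u\ge0\}$. Its base and its fibers are all of the above form $D$. The classes of $H^{<n}(M;k)$, pulled back by $(x,q)\mapsto q$, restrict isomorphically to each fiber. The Leray--Hirsch theorem gives the formula. Connectedness is the case of degree $0$ with $k=\Z/2$.
\end{proof}

\subsection{Rounding the corner}

Fix a smooth function $\beta\colon\R\to[0,\infty)$ such that
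\[
\beta(0)=1,\qquad \beta=0 \text{ on } [1,\infty),\qquad \beta'<0 \text{ and } \beta''>0 \text{ on } (-\infty,1).
\]
For $\eta>0$, put
\[
\Phi^\eta(x,q)=\beta\Big(\frac{u(x)}{\eta}\Big)+\beta\Big(\frac{v(x,q)}{\eta}\Big),
\qquad Z^\eta=\{\Phi^\eta\le1\}.
\]
Then $\{u\ge\eta,\ v\ge\eta\}\subset Z^\eta\subset Z$.

Choose a vector field $Y_1$ on the first factor with $Y_1u=1$ near $\{u=0\}$. Since $d_qv\neq0$ on $\{v=0\}$, we can add to it a field tangent to the second factor and obtain a field $Y$ on $M\times M$ such that, for some $\eta_0>0$,
\begin{equation}\label{eq:Y}
Yu=1 \text{ on } \{|u|\le\eta_0\},\qquad Yv=1 \text{ on } \{|v|\le\eta_0\}.
\end{equation}
We take $\eta_0$ so small that also $d_xv\ne0$ on $\{|v|\le\eta_0\}$. We always assume $\eta<\eta_0$.

\begin{lem}\label{lem:round}
The number $1$ is a regular value of $\Phi^\eta$, and the inclusion $Z^\eta\subset Z$ is a homotopy equivalence.
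\end{lem}

\begin{proof}
By \eqref{eq:Y}, on $Z$ we have
\[
Y\Phi^\eta=\frac{\beta'(u/\eta)+\beta'(v/\eta)}{\eta}\le0,
\]
with strict inequality wherever $\Phi^\eta>0$. This proves the first assertion. The forward flow of $Y$ preserves both $Z$ and $Z^\eta$, and its time $\eta$ map sends $Z$ into $\{u\ge\eta,\ v\ge\eta\}$. That map is a homotopy inverse of the inclusion.
\end{proof}

Call $(x,q)$ a \emph{fold point} if $\Phi^\eta(x,q)=1$ and $d_x\Phi^\eta=0$ at $(x,q)$.

\begin{lem}\label{lem:fold}
For $\eta$ small enough:
\begin{enumerate}
\item[(i)] at every fold point $(x,q)$, the Hessian of $\Phi^\eta_q$ at $x$ is positive definite;
\item[(ii)] there is at least one fold point.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following elementary fact. If a quadratic form $Q$ is negative definite on the kernel of a covector $\xi$, then $Q-\kappa\,\xi\otimes\xi$ is negative definite for all large $\kappa$.

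(i) At a fold point we have $u,v\ge0$. If $u\ge\eta$, then $v=0$ and $d_x\Phi^\eta=\beta'(0)\,d_xv/\eta\ne0$, which is impossible. The case $v\ge\eta$ is excluded in the same way. So $a=u/\eta$ and $b=v/\eta$ belong to $[0,1)$, and
\[
du+c\,d_xv=0,\qquad\text{where } c=\frac{\beta'(b)}{\beta'(a)}>0 .
\]
Differentiating $\Phi^\eta_q$ twice and using this relation gives
\begin{equation}\label{eq:hessian}
\Hess\Phi^\eta_q=\frac{\beta'(a)}{\eta}\Big(\Hess(u+c\,v_q)-\kappa\,du\otimes du\Big),
\qquad
\kappa=\frac{\beta''(a)+c^{-2}\beta''(b)}{\eta\,|\beta'(a)|}.
\end{equation}

Suppose that (i) fails along a sequence of fold points with $\eta\to0$. After passing to a subsequence, these points converge to a point where $u=v=0$. There $du$ and $d_xv$ are both non-zero, so the numbers $c$ have a finite positive limit. The limit point is thus a contact, and it is convex.

As $\beta(a)+\beta(b)=1$, one of $a$ and $b$ lies in the compact interval $[0,\beta^{-1}(1/2)]$, on which $\beta''$ has a positive minimum. Moreover $|\beta'(a)|\le|\beta'(0)|$. Hence $\kappa\to+\infty$. By the fact above, and since negative definiteness is an open condition, the form in parentheses in \eqref{eq:hessian} is eventually negative definite. As $\beta'(a)<0$, this is a contradiction.

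(ii) Let $(x_0,q_0)$ be a contact, with constant $c$. For $\kappa$ large, the function $u+c\,v_{q_0}-\kappa u^2$ has a strict local maximum at $x_0$, with value $0$. On $Z_{q_0}$ it is at least $u-\kappa u^2$, which is non-negative near $x_0$. So $x_0$ is isolated in $Z_{q_0}$.

Choose a closed coordinate ball $U$ around $x_0$ with $U\cap Z_{q_0}=\{x_0\}$. Choose a connected neighborhood $V$ of $q_0$ such that $Z_q\cap\partial U=\emptyset$ for all $q\in V$. Following $Y$ for a short time from $(x_0,q_0)$, we reach a point $(x_1,q_1)\in U\times V$ where $u>0$ and $v>0$. Set
\[
m(q)=\min_U\Phi^\eta_q .
\]
For small $\eta$ we have $m(q_1)=0$. We also have $m(q_0)>1$, because $\Phi^\eta(x_0,q_0)=2$ and $\Phi^\eta>1$ outside $Z$. So $m(q)=1$ for some $q\in V$. This minimum is not attained on $\partial U$, so it is attained at a fold point.
\end{proof}

\subsection{The second projection}

Fix $\eta$ as in Lemma \ref{lem:fold}. From now on, a \emph{lens} is a pair consisting of a point $q\in M$ and a connected component of $Z^\eta_q$.

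\begin{prop}\label{prop:lenses}
Each slice $Z^\eta_q$ is a finite disjoint union of points and smooth closed $n$-discs. Furthermore, $H^j(Z;k)=0$ for every $j\ge n$ and every field $k$.
\end{prop}

\begin{proof}
\textbf{Local models.} Let $q_0\in M$. By Lemma \ref{lem:fold}, the fold points above $q_0$ are isolated points of $Z^\eta_{q_0}$. They form a compact set, so there are finitely many of them. The rest of $Z^\eta_{q_0}$ is a compact $n$-manifold with boundary. Thus $Z^\eta_{q_0}$ has finitely many components $C_1,\dots,C_l$.

Choose pairwise disjoint small open neighborhoods $U_i$ of the $C_i$. If $V$ is a small enough open ball around $q_0$, then the part of $Z^\eta$ above $V$ is the disjoint union of the sets
\[
Z_i=Z^\eta\cap(U_i\times V).
\]
Each $Z_i$ is open in $Z^\eta$ and proper over $V$. There are two cases.

If $C_i$ is not a point, then, for $V$ small, $d_x\Phi^\eta\neq0$ along the boundary of $Z_i$. By Ehresmann's theorem, $Z_i\to V$ is a trivial bundle with fiber $C_i$.

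If $C_i$ is a point, the Morse lemma with parameters provides coordinates $y$ near $C_i$, depending smoothly on $q$, in which
\[
\Phi^\eta=1-h(q)+|y|^2,\qquad h(q_0)=0 .
\]
Since $1$ is a regular value of $\Phi^\eta$, we have $dh\ne0$ at $q_0$. For $V$ small, $Z_i=\{|y|^2\le h(q)\}$. Its slice at $q$ is a disc, a point or empty, according as $h(q)$ is positive, zero or negative.

\textbf{The space of lenses.} Let $W$ be the set of lenses, with the quotient topology from $Z^\eta$. Each $Z_i$ is an open union of lenses, so its image is open in $W$. The projection $Z_i\to V$ is a closed map, and its non-empty fibers are exactly the lenses in $Z_i$. It therefore identifies the image of $Z_i$ in $W$ with $V$ in the first case, and with $V\cap\{h\ge0\}$ in the second.

Two distinct lenses either lie above different points of $M$, or belong to different sets $Z_i$ above the same point. So $W$ is Hausdorff, and it is a compact topological $n$-manifold with boundary. It is connected by Lemmas \ref{lem:LH} and \ref{lem:round}. Its boundary is non-empty by Lemma \ref{lem:fold}(ii). Consequently $H^j(W;k)=0$ for $j\ge n$.

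\textbf{The shape of a lens.} By the local models, the diffeomorphism type of a lens is locally constant on the interior of $W$, and it is that of a disc near $\partial W$. The interior of $W$ is connected, so every lens is a disc or a point. This is the first assertion.

The quotient map $Z^\eta\to W$ is a surjection of compact Hausdorff spaces with contractible fibers. By the Vietoris--Begle theorem \cite[Theorem 6.9.15]{Spa}, it induces an isomorphism in \v{C}ech cohomology, which is singular cohomology for manifolds with boundary. Lemma \ref{lem:round} now gives the second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:top}}

\begin{claim}
The manifold $M$ is an integral homology sphere.
\end{claim}

\begin{proof}
Let $k$ be a field over which $M$ is orientable, and suppose that $H^j(M;k)\ne0$ for some $0<j<n$. By Poincar\'e duality we may assume $j\ge n/2$. Lemma \ref{lem:LH} then gives $H^{2j}(Z;k)\neq0$, which contradicts Proposition \ref{prop:lenses}.

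Taking $k=\Z/2$ shows that $H^1(M;\Z/2)=0$, so $M$ is orientable. The argument then applies to every field, and the claim follows from the universal coefficient theorem.
\end{proof}

This settles the case $n=2$, so we assume $n\ge3$.

\begin{claim}
The group $\Gamma=\pi_1(M)$ is free.
\end{claim}

\begin{proof}
Pick any $q\in M$, and set $M^\circ=M\smallsetminus Z^\eta_q$. By Proposition \ref{prop:lenses}, $M^\circ$ is connected and $\pi_1(M^\circ)\to\Gamma$ is an isomorphism. The set $M^\circ$ is covered by the open sets $\{u<\eta\}$ and $\{v_q<\eta\}$. Each of them is a disc with a collar attached, hence is contractible.

The universal cover of $M$, seen as a principal $\Gamma$-bundle, is trivial over these two sets. Its restriction to $M^\circ$ is thus given by a single locally constant transition function with values in $\Gamma$. Lift this function to a locally constant function with values in a free group $\widehat\Gamma$ that maps onto $\Gamma$. With only two open sets there is no cocycle condition, so the lift defines a principal $\widehat\Gamma$-bundle over $M^\circ$. Its holonomy $\pi_1(M^\circ)\to\widehat\Gamma$ lifts an isomorphism onto $\Gamma$, and is therefore injective. So $\Gamma$ is a subgroup of a free group.
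\end{proof}

A free group with trivial abelianization is trivial. Hence $M$ is a simply connected homology sphere, that is, a homotopy sphere. By the topological Poincar\'e conjecture (Smale, Freedman, Perelman), it is homeomorphic to $\Sph^n$. \qed

\section{Finsler metrics}\label{sec:finsler}

We now check that the metric balls of a Finsler manifold form a system of balls, and we identify its contacts.

\subsection{Metric balls}

We use two standard facts (see \cite[Chapters 6--8]{BCS}).

First, if $0<d(x,y)<\inj(F)$, there is a unique minimizing geodesic $\gamma\colon[0,\ell]\to M$ from $x$ to $y$, and it has no conjugate points. The function $d$ is smooth near $(x,y)$. Its differentials with respect to the first and second variable are
\begin{equation}\label{eq:first_variation}
-A_{\dot\gamma(0)}\qquad\text{and}\qquad A_{\dot\gamma(\ell)} .
\end{equation}

Second, for $0<r<\inj(F)$, the exponential map identifies the forward ball $\{d(x,\cdot)\le r\}$ with a closed disc. The same holds for the backward ball $\{d(\cdot,q)\le r\}$, because the reverse metric $w\mapsto F(-w)$ has the same injectivity radius as $F$.

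Fix $p\in M$, a radius $0<r<\inj(F)$ and a number $0<\eps<\min(r,\inj(F)-r)$. Let $\chi\colon\R\to\R$ be smooth and non-decreasing, equal to the identity near $0$, and locally constant outside $(-\eps,\eps)$. Define
\[
u(x)=\chi\big(d(p,x)-r\big),\qquad v(x,q)=\chi\big(d(x,q)-r\big).
\]

\begin{prop}\label{prop:contacts}
The pair $(u,v)$ is a system of balls. Its contacts are the pairs $(\gamma(r),\gamma(2r))$, where $\gamma$ is a geodesic issuing from $p$. Such a contact $(x,q)$ is convex if and only if the Hessian at $x$ of
\[
E=d(p,\cdot)+d(\cdot,q)
\]
is negative definite on $\Ker A_{\dot\gamma(r)}$.
\end{prop}

\begin{proof}
The two facts above show that $u$ and $v$ are smooth and satisfy Definition \ref{def:system}. Suppose that $u(x)=v(x,q)=0$. Let $\gamma_1$ and $\gamma_2$ be the minimizing geodesics from $p$ to $x$ and from $x$ to $q$. By \eqref{eq:first_variation}, the contact equation reads
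\[
A_{\dot\gamma_1(r)}=c\,A_{\dot\gamma_2(0)} .
\]
Both covectors have dual norm one, and the dual norm is positively homogeneous. So the equation holds with some $c>0$ exactly when $c=1$ and $\dot\gamma_1(r)=\dot\gamma_2(0)$. This means that $\gamma_1$ followed by $\gamma_2$ is a geodesic. Finally, $u+v_q=E-2r$ near $x$.
\end{proof}

In particular contacts exist, and it remains to prove that they are convex.

\subsection{Second variation}

Let $(x,q)$ be a contact and $\gamma\colon[0,2r]\to M$ the corresponding geodesic. Consider piecewise smooth fields $J$ along $\gamma$ that are $g_{\dot\gamma}$-orthogonal to $\dot\gamma$ and vanish at both ends. The second variation of length, for a variation with fixed ends and variation field $J$, is the index form \cite[Chapter 5]{BCS}
\[
I(J,J)=\int_0^{2r} \Big(g_{\dot\gamma}(J',J')-K(\dot\gamma,J)\,g_{\dot\gamma}(J,J)\Big)\,dt .
\]

\begin{proof}[Proof of Theorem \ref{thmA}]
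Choose any $p$, and $r$ with $\pi/2<r<\inj(F)$. Let $w\in\Ker A_{\dot\gamma(r)}$ have $g_{\dot\gamma}$-norm one. Extend it to a parallel field $e$ along $\gamma$, and set
\[
J(t)=\sin\Big(\frac{\pi t}{2r}\Big)\,e(t).
\]
Let $\gamma_s$ be a variation of $\gamma$ with fixed ends and variation field $J$. The length of $\gamma_s$ is at least $E(\gamma_s(r))$, with equality at $s=0$. As $x$ is a critical point of $E$, we get
\[
\Hess E(w,w)\le I(J,J)\le r\Big(\frac{\pi^2}{4r^2}-1\Big)<0 .
\]
So all contacts are convex, and Theorem \ref{thm:top} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Neither half of $\gamma$ has conjugate points. So each $w\in\Ker A_{\dot\gamma(r)}$ determines a unique field $J_w$ that is a Jacobi field on both halves, vanishes at both ends and equals $w$ at time $r$. Near $x$, the value $E(x')$ is the length of the broken geodesic from $p$ to $q$ through $x'$. Hence
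\[
\Hess E(w,w)=I(J_w,J_w).
\]
The fields $J_w$ are $I$-orthogonal to the fields that vanish at time $r$. The latter form a complementary subspace on which $I$ is positive definite. So the restriction of $\Hess E$ to $\Ker A_{\dot\gamma(r)}$ has the same index as $I$.

By the Morse index theorem, which holds unchanged for Finsler geodesics (see \cite{Rad}), this index is the number of conjugate points in $(0,2r)$, counted with multiplicity. It is therefore at least $n-1$, the dimension of $\Ker A_{\dot\gamma(r)}$. The contact is convex, and we conclude with Theorem \ref{thm:top}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pinched}]
Since $K\le1$, no geodesic has a conjugate point before time $\pi$. A cut point is either conjugate or the end of two distinct minimizing geodesics \cite[Chapter 8]{BCS}. So if the second alternative fails, then $\inj(F)\ge\pi$. By compactness, $K\ge\delta$ for some $\delta>1/4$. The metric $\sqrt\delta\,F$ has flag curvature at least $1$ and injectivity radius at least $\pi\sqrt\delta>\pi/2$, so Theorem \ref{thmA} applies.
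\end{proof}

\section{Spacetimes}\label{sec:light}

In this section, arrival and departure times of light take the place of distances. We refer to \cite{BEE} for causality and for conjugate points along null geodesics.

\subsection{Light cones}

For an event $z$ of the spacetime \eqref{eq:spacetime}, let $J^\pm(z)$ be its causal future and past. Set
\[
T_z(y)=\inf\{t\mid (t,y)\in J^+(z)\},\qquad
S_z(y)=\sup\{t\mid (t,y)\in J^-(z)\}.
\]
The causal relation is closed, the chronological relation is open, and $\partial_t$ is timelike. So these functions, with values in $[-\infty,+\infty]$, are continuous in $(z,y)$.

\begin{lem}\label{lem:cones}
Suppose that all rays are achronal on $[a,b]$, and let $z=(s,x)$ with $a<s<b$. On the set where $s<T_z(y)<b$, the function $T_z(y)$ is smooth in $(z,y)$, and a unique ray $(t,c(t))$ joins $z$ to $(T_z(y),y)$. At its end,
\begin{equation}\label{eq:dT}
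dT_z=N^{-2}g_t(\dot c,\cdot).
\end{equation}
For $s<t<b$, the set $\{T_z\le t\}$ is homeomorphic to a closed disc. The symmetric statements hold for $S_z$ on the set where $a<S_z<s$, with the same formula for $dS_z$.
\end{lem}

\begin{proof}
When $s<T_z(y)<b$, the event $(T_z(y),y)$ lies on the boundary of $J^+(z)$, hence on a ray from $z$. Conversely, achronality shows that a ray from $z$ stays on the graph of $T_z$ until time $b$.

Before its end, an achronal ray from $z$ has no conjugate point and meets no other ray from $z$. So the rays from $z$ sweep out an embedded null hypersurface over the time interval $(s,b)$, which depends smoothly on $z$. This hypersurface is the graph of $T_z$, and it is transverse to $\partial_t$. This gives the smoothness, and it identifies $\{T_z\le t\}$ with the cone over the sphere of null directions at $z$.

The conormal $dt-dT_z$ of the null hypersurface is proportional to the covector $-N^2dt+g_t(\dot c,\cdot)$ dual to its generator. This is \eqref{eq:dT}. The proof for $S_z$ is the same.
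\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

Let $T=T_{(t_0,p)}$. With a function $\chi$ as in Section \ref{sec:finsler}, for a small enough $\eps$, put
\[
u(x)=\chi\big(T(x)-t_1\big),\qquad v(x,q)=\chi\big(t_1-S_{(t_2,q)}(x)\big).
\]

\textbf{The system of balls.} By Lemma \ref{lem:cones}, these functions are smooth, and $du$ and $d_xv$ do not vanish on their zero sets. We also have
\[
\{v\le0\}=\{(x,q)\mid T_{(t_1,x)}(q)\le t_2\},
\]
and the same with equalities. So $T_{(t_1,x)}(q)-t_2$ is another defining function of the hypersurface $\{v=0\}$, and \eqref{eq:dT} shows that $d_qv\ne0$ there. The sets in Definition \ref{def:system}(2) are discs by the same lemma. Thus $(u,v)$ is a system of balls.

\textbf{The contacts.} If $u(x)=v(x,q)=0$, then one ray joins $(t_0,p)$ to $(t_1,x)$ and another joins $(t_1,x)$ to $(t_2,q)$. At $(t_1,x)$, both have spatial speed $N$. By \eqref{eq:dT}, the pair $(x,q)$ is a contact exactly when they form a single ray $\gamma$, and the constant of the contact is then $1$. In particular contacts exist.

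\textbf{Convexity.} Fix such a ray $\gamma$. For $s\in(t_1,t_2]$, the function $T-S_{\gamma(s)}$ is smooth near $x$, and it vanishes at $x$ together with its differential. Let $Q_s$ be its Hessian at $x$, restricted to $\Ker dT$. We have to show that $Q_{t_2}$ is negative definite. The sets $J^-(\gamma(s))$ increase with $s$, so $Q_s$ is a non-increasing continuous family of quadratic forms.

A ray is determined by its position at time $t_1$ and by the co-oriented hyperplane orthogonal to its spatial velocity. Moving $x$ in a direction $w\in\Ker dT$ gives a variation of $\gamma$ through rays issuing from $(t_0,p)$, and another through rays ending at $\gamma(s)$. By \eqref{eq:dT}, their hyperplanes are $\Ker dT$ and $\Ker dS_{\gamma(s)}$. So the two variations agree to first order exactly when $w\in\Ker Q_s$. Hence $\dim\Ker Q_s$ is the multiplicity of $\gamma(s)$ as a conjugate point of $(t_0,p)$.

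Conjugate points along a null geodesic are isolated. So each of the $n-1$ ordered eigenvalues of $Q_s$, being non-increasing in $s$, vanishes at most once and is negative afterwards. There is no conjugate point in $(t_0,t_1]$, so there are at least $n-1$ of them in $(t_1,t_2)$. Every eigenvalue has therefore vanished before time $t_2$, and $Q_{t_2}$ is negative definite. Theorem \ref{thm:top} finishes the proof. \qed

\section{Katok--Ziller metrics and sharpness}\label{sec:KZ}

Let $g$ be a Riemannian metric on $M$ and $V$ a Killing field, with flow $\psi_t$ and with $\eps=\max|V|_g<1$. The associated Katok--Ziller metric $F$ is defined by its dual norm
\[
\xi\longmapsto|\xi|_g+\xi(V)
\]
(see \cite[Section 5]{Bar} for an explicit formula). Its unit balls are those of $g$ translated by $V$, so its reversibility is $\lambda=(1+\eps)/(1-\eps)$. Its geodesics are the curves $t\mapsto\psi_t(c(t))$, where $c$ is a unit speed geodesic of $g$. Its flag curvature takes the same values as the sectional curvature of $g$ \cite{FM}.

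\begin{lem}\label{lem:injKZ}
We have $\inj(F)=\inj(g)$.
\end{lem}

\begin{proof}
A curve $\psi_t(\sigma(t))$ has $F$-speed at most one exactly when $\sigma$ has $g$-speed at most one. So the closed forward $F$-ball of center $x$ and radius $s$ is the image under $\psi_s$ of the corresponding $g$-ball. Let $c$ be a $g$-geodesic from $x$. The $F$-geodesic $\psi_t(c(t))$ is minimizing on $[0,r]$ if and only if
\[
d_g\big(x,\psi_{r-s}(c(r))\big)>s\qquad\text{for all } 0\le s<r .
\]
If $d_g(x,c(r))=r$, the left-hand side is at least $r-\eps(r-s)$, which exceeds $s$. If $d_g(x,c(r))<r$, the inequality fails for $s$ close to $r$.
\end{proof}

\subsection{On projective spaces}

Take for $g$ the round metric of curvature $1$ on $\R P^n$, or the Fubini--Study metric with $1\le K\le4$ on $\C P^m$, $m\ge2$. In both cases $\inj(g)=\pi/2$. Letting $\eps$ range over $[0,1)$, we obtain Finsler metrics with $K\ge1$, with $\inj(F)=\pi/2$ and with any prescribed reversibility, on manifolds that are not spheres. So Theorem \ref{thmA} is sharp in every dimension and for every $\lambda$. In even dimensions $n\ge4$, it remains sharp among simply connected manifolds.

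The static spacetimes $-dt^2+g$ play the same role for Theorem \ref{thmC}. Every interval shorter than $\pi/2$ is free of cut points, and every ray has met at least $n-1$ conjugate points by time $\pi$.

\subsection{On the sphere}

Let $\gamma$ be a non-constant geodesic loop of length $\ell$ at a point $p$ of any closed Finsler manifold, and let $r<\inj(F)$. Running along the end of the loop backwards gives $r=d(p,\gamma(r))\le\lambda(\ell-r)$. Hence
\[
\ell\ge\Big(1+\frac1\lambda\Big)\inj(F),
\]
which is the bound quoted in the introduction.

Now take for $g$ the round metric on $\Sph^n$, and for $V$ the rotation with angular speed $\eps$ in one coordinate plane. Then $K=1$ and, by Lemma \ref{lem:injKZ}, $\inj(F)=\pi$. The great circle of that plane, traveled in the direction of $V$, is a closed geodesic of length
\[
\frac{2\pi}{1+\eps}=\Big(1+\frac1\lambda\Big)\inj(F).
\]
So the bound on the length of loops cannot be improved, and it does depend on the reversibility. By Theorem \ref{thmA}, the topological conclusion does not.

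\end{document}
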